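\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Stationary varifolds with one-dimensional support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PM}{\mathbb P M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lloc}{L^1_{\rm loc}}
\newcommand{\Proof}{\noindent{\bf Proof}\ }
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Allard, the support of a stationary $m$-varifold with density bounded below contains an $m$-dimensional minimal surface. We show that, without the density bound, the support need not be $m$-dimensional even topologically, and even in codimension one. Every closed Riemannian manifold of dimension $n\geq3$ carries a stationary $(n-1)$-varifold whose support has covering dimension $1$. Such varifolds approximate every stationary $(n-1)$-varifold with smooth density.
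\end{abstract}

\section{Introduction}

Stolzenberg \cite{St} showed that the maximum principle does not force analytic structure: a non-trivial polynomial hull need not contain an analytic disk. Wermer \cite{We} gave a second construction, and Dujardin \cite{Du} studied closed positive currents carried by sets of Wermer's type. These currents give stationary varifolds of codimension two whose supports contain no analytic disk.

The corresponding question for minimal hypersurfaces is whether the support of a stationary varifold of codimension one must contain anything like a hypersurface. General stationary varifolds arise as normalized limits of minimal hypersurfaces with unbounded area. Their supports, like the area blow-up sets of White \cite{Wh}, obey the maximum principle for minimal surfaces.

Several results point towards a positive answer. If the density is bounded below, then a dense, relatively open part of the support is a smooth minimal submanifold \cite{Al}; for the recent, much finer, theory of integral varifolds, see \cite{BDD,OA}. For $n\leq7$, the boundary of the mean-convex hull of a smooth compact domain in $\R^n$ is a minimal hypersurface away from the domain \cite{Sp}. The purely unrectifiable normal currents of Schioppa \cite{Sc} need codimension two. We have not seen the question formally posed, but we know of no earlier example in codimension one whose support has smaller covering dimension than a hypersurface.

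We show that the answer is negative, in the strongest possible form: \emph{in every closed manifold of dimension at least three, the support can have covering dimension one} (Theorem \ref{main}). Dimension zero is impossible.

We avoid countably many sets of codimension two, one at a time, and pass to a limit. This scheme is Stolzenberg's (see also \cite{DF}). We construct no minimal surfaces, however. We work with vector fields, and recover the varifold by a Hahn--Banach argument of the kind used by Sullivan \cite{Su}. Proposition \ref{remove} is an analogue of the extension of plurisubharmonic functions across codimension two (compare \cite{HL2}), and Proposition \ref{exhaust} follows the pattern of the Andreotti--Grauert theory \cite{AG}. The logarithmic funnel of Proposition \ref{funnel} has the shape of the necks in doubling constructions such as \cite{KY}.

We first fix notation and list the standard facts that we use.

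Throughout, $(M,g)$ is a closed, connected, smooth Riemannian manifold of dimension $n\geq3$. Submanifolds are smooth and have no boundary. For a vector field $X$, let $e(X)$ be the symmetric part of $\nabla X$, and set
\[
S(X)=(\dv X)\,g-e(X)\,.
\]
For a unit vector $\nu$, the number $S(X)(\nu,\nu)$ is the divergence of $X$ along $\nu^\perp$. We have $\tr S(X)=(n-1)\dv X$, so that $S(X)=0$ exactly when $X$ is a Killing field.

Let $\PM$ be the bundle of unit tangent vectors modulo sign. An \emph{$(n-1)$-varifold} is a finite, positive measure $V$ on $\PM$. It is \emph{stationary} if $\int S(X)(\nu,\nu)\,dV=0$ for all smooth $X$. Its \emph{support} is the support of its projection to $M$.

We write $\dim$ for covering dimension. A compact metric space has $\dim\leq1$ if and only if it has finite closed covers of arbitrarily small mesh in which no point lies in three sets \cite{HW}.

Let $U\subseteq M$ be open, and let $A\geq0$. A field $X\in\Lloc(U)$ is \emph{$A$-expanding} if $S(X)+Ag\geq0$ in the sense of distributions. Then $e(X)$ is a Radon measure, and
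\[
\mu:=\frac{\tr(S(X)+Ag)}{n-1}=\dv X+\frac{nA}{n-1}\geq0\,,\qquad |e(X)|\leq C(\mu+A\,{\rm vol})\,.
\]
Testing $\mu$ against a cut-off function shows that local $L^1$ bounds for $X$ give local bounds for $|e(X)|$. We call $U$ \emph{rigid} if every $0$-expanding field on $U$ is a Killing field. The manifold $M$ is rigid, since $\int_M\dv X=0$.

On a Euclidean ball, a sequence of fields that is bounded in $L^1$, and whose symmetric gradients are bounded as measures, has a subsequence converging in $L^1$ \cite[Chapter II]{Te}. In coordinates, $e(X)$ differs from the Euclidean symmetric gradient of the dual $1$-form by terms of order zero. Hence the following hold.
\begin{enumerate}
\item[(K1)] A sequence of $A$-expanding fields that is bounded in $\Lloc(U)$ has a subsequence converging in $\Lloc(U)$.
\item[(K2)] If $W_0\subseteq W$ are small geodesic balls, then
\[
\|X\|_{L^1(W)}\leq C\big(|e(X)|(W)+\|X\|_{L^1(W_0)}\big)
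\]
whenever $X$ is integrable on $W$ and $e(X)$ is a finite measure.
\end{enumerate}
For (K2), argue by contradiction, using the fact that a Killing field on $W$ which vanishes on $W_0$ is zero.

A non-empty open set $U$ is \emph{concave} if it is smoothly bounded and the signed distance $t$ to $\partial U$, positive in $U$, satisfies $\Delta t>0$ on $\partial U$. We allow $U=M$. If $U=\{G>0\}$ and $\nabla G\neq0$ on $\partial U$, then $U$ is concave exactly when $\nabla^2G$ has positive trace on $(\nabla G)^\perp$ along $\partial U$.

A \emph{collar} is an open set $\Omega\subseteq M$ with coordinates $(y,t)$, where $y$ lies in an $(n-1)$-manifold and $\alpha(y)<t<\omega(y)$ with $\alpha\leq0$, such that $\nabla t=\partial_t$ has length $1$ and the volume element $J\,dy\,dt$ satisfies $\partial_tJ>0$. The last condition says that $\Delta t>0$.

We need four preliminary results. The first is the source of all our estimates.

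\begin{proposition}\label{collar}
Let $X$ be $A$-expanding on $U$, and let $\Omega$ be a collar. Let $f:\R\to[0,1]$ be smooth, non-decreasing, and zero near $(-\infty,0]$. Set $h=0$ for $t\leq0$, and
\[
h(y,t)=\int_0^t f'(s)\Big(1-\frac{J(y,s)}{J(y,t)}\Big)\,ds\qquad(t>0)\,.
\]
Let $\chi\geq0$ be a smooth function on $M$ such that $\chi f(t)$ has compact support in $U\cap\Omega$. Then
\[
\int\chi h\,d\mu\leq\int_{U\cap\Omega\cap\{t>0\}}|\nabla\chi|\,|X|+2A\int_M\chi\,.
\]
\end{proposition}

\Proof
We have $0\leq h\leq f$ and $\partial_t(hJ)=f\,\partial_tJ$. Put $\nu=\nabla t$ and
\[
\sigma=fg+(h-f)\,\nu\otimes\nu\,,\qquad \tau=\frac{h}{n-1}\,g+(f-h)\,\nu\otimes\nu\,.
\]
Since $\nabla_\nu\nu=0$ and $\dv\nu=\partial_tJ/J$, we have
\[
\dv\sigma=\big(\partial_th+(h-f)\,\partial_tJ/J\big)\,\nu=0\,.
\]
Also $\sigma=(\tr\tau)g-\tau$, and so
\[
\langle S(X),\chi\tau\rangle=\langle e(X),\chi\sigma\rangle=-\int\sigma(\nabla\chi,X)\,.
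\]
As $\tau\geq hg/(n-1)$, we have $\int\chi h\,d\mu\leq\langle S(X)+Ag,\chi\tau\rangle$. The result follows because $\tr\tau\leq2$, while $\sigma$ has operator norm at most $1$ and vanishes for $t\leq0$.
\QED

Next we show that sets of codimension two are removable. No growth condition is assumed.

\begin{proposition}\label{remove}
Let $\ell\subseteq M$ be a compact submanifold of codimension two, and let $X$ be $A$-expanding on $U\setminus\ell$. Then $X\in\Lloc(U)$, and $e(X)$, computed on $U$, is a measure which gives no mass to $\ell$. In particular, $X$ is $A$-expanding on $U$, and $U\setminus\ell$ is rigid whenever $U$ is.
\end{proposition}

\Proof
Fix $y_0\in\ell\cap U$. We first show that $\mu(W\setminus\ell)<\infty$ for some neighbourhood $W$ of $y_0$.

Choose a smooth function $\beta\geq0$ on $\ell$, with $|\nabla\beta|\leq1/2$, whose zero set $N$ is a compact neighbourhood of $y_0$ in $\ell\cap U$. Let $Y$ be the circle bundle of pairs $(y,v)$, where $y\in\ell$ and $v\in T_yM$ is a unit vector with tangential part $-\nabla\beta(y)$. Set $\Phi(y,v,s)=\exp_y(sv)$.

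In Fermi coordinates about $\ell$,
\[
\Phi(y,v,s)=\big(y+O(s),\ sv^\perp+O(s^2)\big)\,,
\]
and $v^\perp\neq0$. Use polar coordinates in the normal variable. Then $\Phi$ extends smoothly to $s=0$, where it maps $Y$ diffeomorphically onto the unit normal bundle and the radius has positive $s$-derivative. Thus, for small $s_0$, the map $\Phi$ is a diffeomorphism from $Y\times(0,s_0)$ onto a set $\Omega$ such that $\Omega\cup\ell$ is an open neighbourhood of $\ell$. The volume element is $J=sj$, with $j$ smooth and positive up to $s=0$. After reducing $s_0$, we have $\partial_sJ>0$.

Set $t=s-\beta(y)$. By the first variation formula and the choice of $v$, we have $\nabla t=\partial_s\Phi$. So $\Omega$ is a collar. The function $t$ extends continuously to $\ell$, with value $-\beta$.

Choose $\chi\geq0$ with compact support in $U\cap(\Omega\cup\ell)$ and equal to $1$ near $N$. Since $\{t\geq0\}\cap\ell=N$, the set $K=\supp\nabla\chi\cap\{t\geq0\}$ is a compact subset of $U\setminus\ell$. Apply Proposition \ref{collar} on $U\setminus\ell$, with $f=0$ for $t\leq\eta$ and $f=1$ for $t\geq2\eta$. This gives
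\[
\int\chi h\,d\mu\leq\int_K|\nabla\chi|\,|X|+2A\int\chi\,,
\]
and the right-hand side does not depend on $\eta$. Near $y_0$ we have $t=s$, and $J\to0$ as $s\to0$. Hence $h\to1$ there, off $\ell$, as $\eta\to0$. Fatou's lemma gives the required $W$. Thus $|e(X)|(W\setminus\ell)<\infty$.

Now take a unit vector at $y_0$ which is not tangent to $\ell$, and extend it to a unit field $v$ near $y_0$ with $\nabla_vv=0$. Choose a flow box $B\times(-a,a)$ about $y_0$, relatively compact in $W$, with coordinates $(z,s)$ and $v=\partial_s$. We may suppose that the slab $\overline B\times[a/2,a]$ misses $\ell$. Off $\ell$, the function $w=\langle X,v\rangle$ satisfies $\partial_sw=e(X)(v,v)$.

Let $E$ be the projection to $\overline B$ of the part of $\ell$ in the closed box. This is a compact null set, because $\ell$ has dimension $n-2$. Take smooth functions $\kappa_i(z)\geq0$ which vanish near $E$ and increase to the indicator function of $B\setminus E$. On the whole box,
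\[
\partial_s(\kappa_iw)=\kappa_i\,e(X)(v,v)\,.
\]
Integrating in $s$ from the slab shows that the functions $\kappa_iw$ are bounded in $L^1$. So $w$ is integrable on the box. In the limit, $\partial_sw$ is a measure which gives no mass to $E\times(-a,a)$, and hence none to $\ell$.

Finitely many such fields $v$ suffice for the tensors $v\otimes v$ to span the symmetric tensors near $y_0$. The result follows.
\QED

A \emph{concave exhaustion} of $U$ is a smooth function $F:U\to\R$ with compact sublevel sets such that, for some $a$, every $c\geq a$ is a regular value and $U_c:=\{F<c\}$ is concave.

\begin{proposition}\label{exhaust}
Let $U$ be a rigid open set with a concave exhaustion $F$.
\begin{enumerate}
\item[(i)] The set $U_c$ is rigid for all sufficiently large $c$.
\item[(ii)] Suppose that $c_j\to\infty$ and that $X_j$ is $A$-expanding on $U_{c_j}$. Then there are Killing fields $Y_j$ on $U$ such that a subsequence of $(X_j-Y_j)$ converges in $\Lloc(U)$.
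\end{enumerate}
\end{proposition}

\Proof
We claim that, for $a\leq b<c$, there is a constant $C=C(b,c)$ such that
\begin{equation}\label{prop}
\|X\|_{L^1(U_b)}\leq C\big(\|X\|_{L^1(U_a)}+A\big)
\end{equation}
for all $A\geq0$ and all $A$-expanding fields $X$ on $U_c$.

Fix $c$. Let $b_*$ be the supremum of those $b\in[a,c)$ for which the claim holds, and suppose that $b_*<c$. Take $x_0$ with $F(x_0)=b_*$, and set
\[
G=b_*-F-\kappa\,d(\cdot,x_0)^2\,.
\]
For small $\kappa>0$, the set $\{G=0\}$ is a hypersurface near $x_0$, and its signed distance function $t_0$, with the sign of $G$, satisfies $\Delta t_0>0$ near $x_0$. Choose a normal product neighbourhood $\Omega$ of a piece of this hypersurface on which $\Delta t_0>0$. Choose $\rho>0$ so that the closed ball $\overline B(x_0,2\rho)$ lies in $\Omega\cap U_c$. For small $\delta>0$, the coordinate $t=t_0+\delta$ makes $\Omega$ a collar.

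Let $\chi\geq0$ be supported in $B(x_0,2\rho)$ and equal to $1$ on $B(x_0,\rho)$. On $K=\supp\nabla\chi\cap\{t\geq0\}$ we have $G\geq-C\delta$. So, if $\delta$ is small enough,
\[
F\leq b_*-\kappa\rho^2+C\delta<b_*\qquad\text{on }K\,.
\]
Take $f=1$ for $t\geq\delta/2$, so that $h(x_0)>0$. Proposition \ref{collar} gives a ball $W$ about $x_0$ with
\[
\mu(W)\leq C\big(\|X\|_{L^1(K)}+A\big)\,.
\]
Apply (K2), with $W_0$ relatively compact in $W\cap U_{b_*}$. We obtain a bound for $\|X\|_{L^1(W)}$ in terms of $A$ and the norm of $X$ on a compact subset of $U_{b_*}$. Finitely many such balls $W$ cover $\{F=b_*\}$. Thus (\ref{prop}) holds for some $b>b_*$, a contradiction. This proves the claim.

The Killing fields on $U$ restrict to a finite-dimensional subspace $\mathcal K$ of $L^1(U_a)$. We next show that there are $c_1>a$ and $C_1$ such that
\begin{equation}\label{dist}
\operatorname{dist}_{L^1(U_a)}(X,\mathcal K)\leq C_1A
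\end{equation}
whenever $c\geq c_1$ and $X$ is $A$-expanding on $U_c$. Suppose not. After subtracting Killing fields and rescaling, we obtain $c_j\to\infty$ and $(1/j)$-expanding fields $X_j$ on $U_{c_j}$ with
\[
\|X_j\|_{L^1(U_a)}=\operatorname{dist}_{L^1(U_a)}(X_j,\mathcal K)=1\,.
\]
By (\ref{prop}) and (K1), a subsequence converges in $\Lloc(U)$. The limit is $0$-expanding and has distance $1$ from $\mathcal K$. This is impossible, as $U$ is rigid.

For (i), let $X$ be $0$-expanding on $U_c$, where $c\geq c_1$. By (\ref{dist}), $X$ agrees on $U_a$ with a Killing field $Y$ on $U$. Applying (\ref{prop}) to $X-Y$ shows that $X=Y$ on $U_c$. Clause (ii) follows from (\ref{dist}), (\ref{prop}) and (K1).
\QED

We say that a submanifold $\ell$ is \emph{normal to $\partial U$} if, in some neighbourhood of $\partial U$, the gradient of the signed distance to $\partial U$ is tangent to $\ell$.

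\begin{proposition}\label{funnel}
Let $U$ be concave, and let $\ell$ be a compact submanifold of codimension two which is normal to $\partial U$. Then $U\setminus\ell$ has a concave exhaustion.
\end{proposition}

\Proof
Choose $t_1,c_0>0$ and a smooth function $t$ on $M$, positive exactly on $U$, with the following property. On $\{|t|<2t_1\}$, the function $t$ is the signed distance to $\partial U$, we have $\Delta t\geq c_0$, and $\nabla t$ is tangent to $\ell$. (If $U=M$, take $t=1$ and $t_1=1/2$.)

Let $r$ be the distance to $\ell$, and fix a small $r_1\in(0,t_1)$. Let $\psi\geq1$ be smooth on $M\setminus\ell$, with $\psi=-\log r$ for $r<r_1$. The function $F=\psi/t$ on $U\setminus\ell$ has compact sublevel sets, and
\[
\{F<1/\varepsilon\}=\{G>0\}\,,\qquad\text{where }G=t-\varepsilon\psi\,.
\]
It suffices to show the following for all small $\varepsilon>0$. At each zero of $G$, the vector $N=\nabla G$ is non-zero and the trace $T$ of $\nabla^2G$ on $N^\perp$ is positive. Below, constants do not depend on $\varepsilon$.

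Where $r\geq r_1$, we have $t=O(\varepsilon)$ and $G=t+O(\varepsilon)$ in $C^2$. So $N\neq0$ and $T=\Delta t+O(\varepsilon)>0$.

Suppose that $r<r_1$. Let $\theta$ be a unit angular vector about $\ell$, orthogonal to $\nabla r$, so that $\nabla^2r=r^{-1}\theta\otimes\theta+O(1)$. Put $\lambda=\varepsilon/r$. Then $N=\nabla t+\lambda\nabla r$ and, provided that $N\neq0$,
\[
T=\tr_{N^\perp}\nabla^2t+\frac{\lambda}{r}\cdot
\frac{\langle N,\nabla r\rangle^2-\langle N,\theta\rangle^2}{|N|^2}+O(\lambda)\,.
\]

If $t\geq t_1$, then $r\leq e^{-t_1/\varepsilon}$. Thus $\lambda$ is large, $N\neq0$, and
\[
T\geq\frac{\lambda}{2r}-C\lambda-C>0\,.
\]

If $t<t_1$, then $\nabla t$ is tangent to $\ell$ at the nearest point of $\ell$. So $\langle\nabla t,\nabla r\rangle$ and $\langle\nabla t,\theta\rangle$ are $O(r)$. It follows that
\[
|N|^2=1+\lambda^2+O(\varepsilon)\,,\qquad
\langle N,\nabla r\rangle^2-\langle N,\theta\rangle^2\geq\lambda^2/2-Cr^2\,.
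\]
Since $\nabla^2t(\nabla t,\cdot)=0$, we also have
\[
\tr_{N^\perp}\nabla^2t\geq c_0-C\lambda^2/|N|^2\geq c_0-C'\lambda\,.
\]
Hence, for some constant $C_2$,
\[
T\geq c_0-C_2\varepsilon-C_2\lambda+\frac{\lambda}{4\varepsilon}\cdot\frac{\lambda^3}{1+\lambda^2}\,.
\]
For small $\varepsilon$ this is positive when $C_2\lambda\leq c_0/2$. In the remaining case, $\lambda^3/(1+\lambda^2)$ is bounded away from zero, and so the last term exceeds $C_2\lambda$ for small $\varepsilon$. Again $T>0$.
\QED

We can now give the example.

\begin{theorem}\label{main}
Let $M$ be a closed, connected Riemannian manifold of dimension $n\geq3$. Then there is a non-zero stationary $(n-1)$-varifold in $M$ whose support has covering dimension $1$.
\end{theorem}

\Proof
We begin with a single step.

\medskip\noindent
$(*)$ \emph{Let $U$ be rigid and concave, and let $\ell$ be a compact submanifold of codimension two. Then there are a diffeomorphism $k$ of $M$, as close to the identity in $C^0$ as we wish, and a rigid, concave set $U'$ with $\overline{U'}\subseteq U\setminus k(\ell)$.}
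\medskip

After a small diffeomorphism, $\ell$ is transverse to $\partial U$. Use normal coordinates $(y,t)\in\partial U\times(-a,a)$, and set $\ell_t=\{y:(y,t)\in\ell\}$. By the isotopy extension theorem, for small $|t|$ there are diffeomorphisms $\varphi_t$ of $\partial U$, depending smoothly on $t$, with $\varphi_0={\rm id}$ and $\varphi_t(\ell_0)=\ell_t$. Take a smooth function $\gamma:\R\to[0,1]$ with $\gamma(t)=1$ for $|t|\leq\delta$ and $\gamma(t)=0$ for $|t|\geq2\delta$. Define $k$ by
\[
k^{-1}(y,t)=\big(\varphi_{\gamma(t)t}(y),t\big)\,,
\]
with $k={\rm id}$ elsewhere. Then $k\to{\rm id}$ uniformly as $\delta\to0$. For $|t|\leq\delta$, the submanifold $k(\ell)$ is the product of $\ell_0$ with an interval, and so it is normal to $\partial U$.

The set $U\setminus k(\ell)$ is rigid by Proposition \ref{remove}, and has a concave exhaustion by Proposition \ref{funnel}. Proposition \ref{exhaust}(i) now supplies $U'$. This proves $(*)$.

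We next define rigid, concave sets $M=U_0\supseteq U_1\supseteq\cdots$ such that, for $j\geq1$, the set $\overline{U_j}$ has a finite closed cover of mesh at most $3/j$ in which no point lies in three sets.

Fix a smooth embedding $u=(u_1,\dots,u_d):M\to\R^d$, and suppose that $U_{j-1}$ has been defined. Divide $\R^d$ into a grid of closed cubes $Q$, so small that each $u^{-1}(Q)$ has diameter at most $1/j$. Consider the sets
\[
\{u_p=a,\ u_q=b\}\qquad(p\neq q)\,,
\]
where $\{x_p=a\}$ and $\{x_q=b\}$ are hyperplanes of the grid. By Sard's theorem, after translating the grid, these are compact submanifolds of codimension two. Only finitely many are non-empty; call them $\ell^1,\dots,\ell^s$.

Apply $(*)$ to these submanifolds in turn, starting from $U_{j-1}$. At each stage, use the image of the next submanifold under the diffeomorphisms chosen so far. The images already dealt with are at a positive distance from the closure of the current open set, and they remain so if each new diffeomorphism is close enough to the identity. We obtain a rigid, concave set $U_j\subseteq U_{j-1}$ and a diffeomorphism $H$, moving points by less than $1/j$, with
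\[
\overline{U_j}\cap H(\ell^1\cup\dots\cup\ell^s)=\emptyset\,.
\]
A point of $\R^d$ which lies in three cubes lies on two non-parallel hyperplanes of the grid. So the sets $\overline{U_j}\cap H(u^{-1}(Q))$ form the required cover.

Set $Z=\bigcap_j\overline{U_j}$. Then $\dim Z\leq1$.

Since $U_j$ is rigid, no smooth field $X$ has $S(X)$ positive definite throughout $\overline{U_j}$. Thus, among the continuous functions on the part of $\PM$ over $\overline{U_j}$, the linear space of functions $\nu\mapsto S(X)(\nu,\nu)$ misses the open cone of positive functions. By the Hahn--Banach theorem, this space is annihilated by a probability measure $V_j$. This is a stationary varifold with support in $\overline{U_j}$. Any weak limit point $V$ of $(V_j)$ is stationary, has mass $1$, and has support in $Z$.

Finally, suppose that the support of $V$ had dimension $0$. Then it would have a non-empty, relatively open and closed part inside a small ball $B(x,\rho)$. Take $X=\nabla d(\cdot,x)^2$ near this part, and $X=0$ near the rest of the support. Then $\int S(X)(\nu,\nu)\,dV>0$, a contradiction. So the support has dimension $1$.
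\QED

\noindent{\bf Remarks}
Let $V$ be as in Theorem \ref{main}, and let $E$ be its support.
\begin{enumerate}
\item[(a)] Let $1\leq m\leq n-1$. Replace each hyperplane by the uniform distribution on its $m$-dimensional subspaces. This multiplies the first variation by $m/(n-1)$. So $E$ is the support of a stationary $m$-varifold for each such $m$.
\item[(b)] Taking $M$ to be a flat torus, we obtain periodic stationary $m$-varifolds in $\R^n$ with one-dimensional support.
\item[(c)] The set $E$ contains no topological $2$-disk, and it separates no connected open subset of $M$ \cite[Chapter IV]{HW}. On the other hand, the monotonicity formula shows that its Hausdorff dimension is at least $n-1$.
\item[(d)] By Allard's theorem, no non-zero integral varifold of dimension at least $2$ which is stationary in an open set has its support in $E$. Thus $V$ is not an average of stationary integral varifolds in any open set that meets $E$.
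\end{enumerate}

\section{Weak approximation}

The varifolds constructed above are plentiful. We say that a varifold has \emph{smooth density} if it is a smooth, non-negative multiple of the natural volume measure on $\PM$. This measure is itself stationary, by the divergence theorem.

\begin{theorem}\label{dense}
Let $M$ be as in Theorem \ref{main}. Every non-zero stationary $(n-1)$-varifold in $M$ with smooth density is a weak limit of stationary $(n-1)$-varifolds with one-dimensional support.
\end{theorem}

\Proof
Let $V_0$ be the given varifold; we may suppose that it has mass $1$. Let $\mathcal D$ be the set of stationary varifolds of mass $1$ with one-dimensional support. This set is non-empty, and it is convex by the sum theorem for dimension. By the Hahn--Banach theorem, it is enough to prove the following: if $\phi\in C(\PM)$ and $\int\phi\,dV_0<0$, then $\int\phi\,dV\leq0$ for some $V\in\mathcal D$.

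Say that an open set $U$ \emph{admits} $\phi$ if there is $X\in\Lloc(U)$ with
\begin{equation}\label{admit}
S(X)(\nu,\nu)+\phi\geq0
\end{equation}
as a distribution on the part of $\PM$ over $U$. Such a field is $A$-expanding with $A=\max|\phi|$.

The manifold $M$ does not admit $\phi$. Indeed, the density of $V_0$ is a smooth test function, and it annihilates $S(X)(\nu,\nu)$ for smooth $X$, and hence for all integrable $X$. So (\ref{admit}) would give $\int\phi\,dV_0\geq0$.

If $U$ does not admit $\phi$, then neither does $U\setminus\ell$. For Proposition \ref{remove} shows that (\ref{admit}) extends across $\ell$.

Suppose that $U$ is rigid, has a concave exhaustion, and does not admit $\phi$. Then $U_c$ does not admit $\phi$ for large $c$. This follows from Proposition \ref{exhaust}(ii), since (\ref{admit}) is preserved by subtracting Killing fields and by limits in $\Lloc$.

Thus the sets $U_j$ in the proof of Theorem \ref{main} may be chosen so that none of them admits $\phi$. The affine space of functions $S(X)(\nu,\nu)+\phi$, with $X$ smooth, then contains no function that is strictly positive over $\overline{U_j}$. By the Hahn--Banach theorem, there is a probability measure $V_j$ over $\overline{U_j}$ which is non-positive on this affine space. So $V_j$ is stationary and $\int\phi\,dV_j\leq0$. A weak limit point of $(V_j)$ belongs to $\mathcal D$ and satisfies the same inequality.
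\QED

For the round sphere the smoothness hypothesis can be dropped. The isometry group acts transitively on $\PM$, and so averaging against a smooth approximate identity on the group gives a stationary varifold with smooth density. Hence every non-zero stationary $(n-1)$-varifold in $S^n$, including the equator, is a weak limit of stationary varifolds with one-dimensional support.

\section{Open questions}

We list some problems that our method leaves open.
\begin{enumerate}
\item Can the support in Theorem \ref{main} have Hausdorff dimension exactly $n-1$? Can it be homeomorphic to the Menger curve?
\item Can the hypothesis of smooth density be removed from Theorem \ref{dense} for every $M$?
\item Can a set of covering dimension $1$ be the Hausdorff limit of closed, embedded minimal surfaces in $S^3$?
\item Let $K\subseteq\R^n$ be compact, and let $2\leq p\leq n-2$. Suppose that the $p$-convex hull of $K$, in the sense of \cite{HL1} (see also \cite{DDF}), is larger than $K$. Must it contain a $p$-dimensional minimal disk?
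\end{enumerate}

\noindent 2020 Mathematics Subject Classification: 49Q15, 53A10, 54F45

\end{document}
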